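\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\cH{{\mathcal H}}
\def\sd{{\rm sd}\,}

\begin{document}

\title{Cyclic structures and the homotopy types of circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic structure on a point of the topos of simplicial sets, in the sense of Connes and Consani, is a left-ordered group with a cofinal central element. It is also a cyclic set, and so it defines a space with a circle action. We prove that every connected space with a circle action arises in this way, up to a map which is acyclic on the fixed sets of all finite subgroups. For an action without fixed points on a compact manifold, the group can be chosen with a finite classifying space of the same dimension. We also determine the countable points whose cyclic structures realize all countable circle actions. In particular, the Kan--Thurston theorem holds with left-orderable groups, and every circle bundle over a finite complex becomes flat, with faithful holonomy, on a finite aspherical complex with the same homology.
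\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine how much of the homotopy theory of circle actions is carried by the cyclic structures of Connes and Consani \cite{CC}. The link between cyclic homology and the circle $\T=\R/\Z$ rests on the equivalence $B\Lambda\simeq B\T$ for the cyclic category $\Lambda$ \cite{Co}, and on the fact that cyclic sets model spaces with a $\T$-action \cite{DHK}. This remains true when one keeps track of the fixed sets of the finite subgroups $C_m\subset\T$ \cite{Sp}, which are the data needed in topological cyclic homology \cite{BHM}.

In \cite{CC} the circle was placed in a much larger family. A point of the topos $\hat\Delta$ of simplicial sets is a flat functor on $\Delta$, and a cyclic structure is an extension of this functor to $\Lambda$. The main theorem of \cite{CC} identifies cyclic structures with left-ordered groups $G$ endowed with a cofinal central element $z>1$. The quotient $G/\langle z\rangle$ then takes over the role of $\T$. This classification is algebraic, and it does not say which homotopy types these generalized circles can have.

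Since $\Lambda$ is self-dual, a cyclic structure $p$ is itself a cyclic set $X_p$. The realization $|X_p|$ is a classifying space for $G$, and its homotopy orbit space is a classifying space for $G/\langle z\rangle$. Its $C_m$-fixed set records the $m$-th roots of $z$ and their centralizers. Flatness and orderability are strong conditions, and one could expect them to restrict these spaces. Our main result says that, as far as homology can see, they impose no restriction. We call an equivariant map \emph{$\T$-acyclic} if on each $C_m$-fixed set it is acyclic, that is, a plus construction.

\medskip
\noindent\textbf{Theorem.} {\em Let $X$ be a connected $\T$-CW complex.

$(i)$ There are a cyclic structure $p=(G,\le,z)$ and a $\T$-acyclic map $|X_p|\to X$.

$(ii)$ If $X$ is a compact smooth $n$-manifold and the action is smooth without fixed points, then $G$ can be chosen with a finite classifying space of dimension at most $n$.

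$(iii)$ If $X$ is countable, then $p$ can be chosen on the point of $\hat\Delta$ given by the interval $\Q\cap[0,1]$. More generally, it can be chosen on any countable point that carries a cyclic structure whose Euler class has infinite order.}
\medskip

These are Theorems \ref{main}, \ref{finite} and \ref{points}. The first is proved in a relative form. As a consequence, countable cyclic structures and countable connected circle actions have the same classification up to homology equivalence (Corollary \ref{class}). Another consequence is that the cyclic homology of any connected cyclic set is a direct summand of the cyclic homology of a left-ordered group (Corollary \ref{hc}).

Without the order and the circle, $(i)$ is the theorem of Kan and Thurston \cite{KT}, and $(ii)$ is its finite form \cite{BDH,Mau}. Versions for actions of discrete groups are due to Leary and Nucinkis \cite{LN} and to Leary \cite[Theorem 8.3]{Le}, and a version for \'etale groupoids appears in \cite{Gpd}. Engel and Marcinkowski \cite{EM} used the Kan--Thurston theorem to produce central extensions whose Euler class is not nilpotent. These results do not provide orderable groups. The theorem of Mather and Thurston \cite{Mat,Th,McD} makes every circle bundle flat after an acyclic change of base, but it gives neither faithful holonomy nor finiteness. The difficulty is that Kan--Thurston groups are iterated amalgams, and amalgamation does not preserve orderability \cite{Be}. We meet it in two ways. In \S\ref{sectkt} we amalgamate only along relatively convex subgroups. In \S\ref{sectreal} we arrange that each edge group embeds in an orderable quotient.

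The hypothesis in $(ii)$ marks the limit of what is proved here. If $X$ has a fixed point, then no power of the Euler class of $G/\langle z\rangle$ vanishes rationally. Burghelea's conjecture \cite{Bu,EM} predicts that this cannot happen in a group with a finite classifying space. We have not been able to decide whether such a $G$ can have finite cohomological dimension, and this paper does not settle that conjecture.

\section{The circle space of a cyclic structure}

In this section we describe the equivariant homotopy type of a cyclic structure, and we single out a universal example.

A map is \emph{acyclic} if its homotopy fibres have the homology of a point. Equivalently, it is an isomorphism in homology for every local system on the target \cite{HH}. Acyclic maps are therefore stable under composition, homotopy pullback and increasing unions. They are also stable under \emph{gluing}: a map of homotopy pushouts which is acyclic on the three defining spaces is acyclic, by the Mayer--Vietoris sequence. We replace spaces by homotopy equivalent CW complexes, or $\T$-CW complexes, without further notice. Statements about $\pi_1$ of a disconnected space apply to each component.

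\subsection{The cyclic set $X_p$}

By \cite[Proposition 4.2 and Theorem 5.1]{CC}, a cyclic structure is a triple $p=(G,\le,z)$. Here $\le$ is a left-invariant total order on the group $G$, and $z>1$ is a central element whose powers are cofinal. The underlying point of $\hat\Delta$ is the one attached to the interval $[1,z]$, and the functor on $\Lambda$ has the values
\[
 (X_p)_n=\{(g_0,\dots,g_n)\in G^{n+1}\mid g_i\ge 1,\ g_0g_1\cdots g_n=z\}.
\]
Through the self-duality of $\Lambda$ this is a cyclic set. The faces multiply cyclically adjacent entries, the degeneracies insert $1$, and the cyclic operator rotates. Dropping the conditions $g_i\ge1$ gives the component $N_z$ of the cyclic bar construction of $G$. The realization $|X_p|$ is a $\T$-CW complex \cite{FG}.

The \emph{Euler class} of $p$ is the class of the extension $G$ in $H^2(G/\langle z\rangle;\Z)$. An \emph{embedding} of cyclic structures is an injective order preserving homomorphism which respects $z$.

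\subsection{The aspherical circle spaces}

Let $Y$ be a connected $\T$-CW complex with fundamental group $G$. The action lifts to an action of $\R$ on the universal cover $\tilde Y$. It commutes with $G$, and $1\in\R$ acts as a central element $z\in G$. For $w\in G$ with $w^m=z$ we put
\[
 \tilde Y^w=\{y\in\tilde Y\mid \tfrac1m\cdot y=wy\}.
\]

\begin{defn}
The space $Y$ is \emph{$\T$-aspherical} if $G$ is torsion-free, $z\ne1$, and $\tilde Y^w$ is contractible for every $m\ge1$ and every $m$-th root $w$ of $z$. A disconnected space is $\T$-aspherical if all its components are.
\end{defn}

Such a space has finite isotropy groups. Writing $Z_G(w)$ for the centralizer of $w$, one has
\begin{equation}\label{fixed}
 Y^{C_m}=\coprod_{w} Z_G(w)\backslash\tilde Y^w\simeq\coprod_w BZ_G(w),
\end{equation}
where $w$ runs over the conjugacy classes of $m$-th roots of $z$. The orbits $\T/C_m$ are $\T$-aspherical. If $Y$ is $\T$-aspherical and $W$ is an aspherical complex with trivial action and torsion-free $\pi_1$, then $Y\times W$ is $\T$-aspherical.

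\begin{lem}\label{maps}
Let $Y$ and $Y'$ be connected $\T$-CW complexes with finite isotropy, and let $Y$ be $\T$-aspherical. Every homomorphism $\phi:\pi_1Y'\to\pi_1Y$ with $\phi(z')=z$ is induced by an equivariant map, which is unique up to equivariant homotopy. In particular, the pair $(G,z)$ determines $Y$ up to equivariant homotopy equivalence.
\end{lem}

\begin{proof}
The isotropy group in $\pi_1Y'\times\R$ of a cell of $\tilde Y'$ is generated by an element $(v^{-1},1/m)$ with $v^m=z'$. The fixed set of this element in $\tilde Y$ is $\tilde Y^{\phi(v)}$, which is contractible. So equivariant maps $\tilde Y'\to\tilde Y$, and homotopies between them, can be built cell by cell.
\end{proof}

\begin{lem}\label{glue}
Let $Y_1\leftarrow Y_0\to Y_2$ be equivariant maps of $\T$-aspherical spaces which are injective on $\pi_1$. Then the homotopy pushout $Y$ is $\T$-aspherical, and the maps $Y_i\to Y$ are injective on $\pi_1$.
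\end{lem}

\begin{proof}
We may assume that $Y$ is connected. Then $G=\pi_1Y$ is the fundamental group of a graph of groups, so it is torsion-free and contains the vertex groups. The cover $\tilde Y$ is a tree of spaces over the Bass--Serre tree, on which $\R$ and $z$ act trivially. A root $w$ of $z$ acts on the tree with finite order, so it fixes a nonempty subtree. The space $\tilde Y^w$ is a tree of contractible spaces over this subtree. Hence it is contractible.
\end{proof}

\begin{prop}\label{asph}
For a cyclic structure $p=(G,\le,z)$, the space $|X_p|$ is $\T$-aspherical, with fundamental group $G$ and central element $z$. The inclusion $|X_p|\subset|N_z|$ is an equivariant homotopy equivalence.
\end{prop}

\begin{proof}
Let $E$ be the simplicial set of chains $x_0\le\dots\le x_n\le zx_0$ in $G$. The group $G$ acts freely on $E$. The formulas $g_0=x_n^{-1}zx_0$ and $g_i=x_{i-1}^{-1}x_i$ identify $G\backslash E$ with $X_p$.

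We describe $|E|$ by step functions, as in \cite{Dr}. To a chain with barycentric coordinates $(u_i)$ we attach the function on $[0,1)$ which takes the values $x_i$ on consecutive intervals of lengths $u_i$. This identifies $|E|$ with the set of non-decreasing, right-continuous step functions $f:\R\to G$ such that $f(t+1)=zf(t)$. The action of $\R$ is by translation.

Let $w^m=z$. Every conjugate of $w$ is an $m$-th root of $z$, so $wx>x$ for all $x\in G$. A nonempty finite union $S$ of orbits of $\langle w\rangle$ can thus be listed as an increasing sequence $(s_i)_{i\in\Z}$ with $ws_i=s_{i+k}$ for some $k\ge 1$. An element $f\in|E|^w$ with values in $S$ is determined by the times $t_i=\inf\{t\mid f(t)\ge s_i\}$. The only conditions on these times are
\[
 t_i\le t_{i+1},\qquad t_{i+k}=t_i+1/m ,
\]
so such functions form a convex set. Every compact subset of $|E|^w$ lies in one of these convex sets. Hence $|E|^w$ is contractible. The case $w=z$ shows that $|E|$ is the universal cover of $|X_p|$.

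For $N_z$ the same description holds without monotonicity. Restriction to $[0,1/m)$ identifies the corresponding fixed set with the realization of the contractible simplicial set $n\mapsto G^{n+1}$. So $|N_z|$ is also $\T$-aspherical, and Lemma \ref{maps} applies.
\end{proof}

\subsection{The universal example}

Let $\cH$ be the group of homeomorphisms of $\R$ which commute with the translation $z:t\mapsto t+1$. We order $\cH$ lexicographically, using the values at an enumeration of $\Q$ which begins with $0$. This is a cyclic structure, a variant of \cite[Example 4.3]{CC}. We write $U$ for its circle space.

\begin{lem}\label{univ}
For every $m\geq 1$ the space $U^{C_m}$ is homotopy equivalent to $B\cH$ and is acyclic. Every finite subset of $\cH$ lies in a finitely generated perfect subgroup.
\end{lem}

\begin{proof}
An $m$-th root of $z$ moves every point to the right. It is therefore conjugate to $t\mapsto t+1/m$ by a homeomorphism, and this homeomorphism commutes with $z$. The centralizer of $t\mapsto t+1/m$ is isomorphic to $\cH$ by rescaling. So $U^{C_m}\simeq B\cH$ by \eqref{fixed}.

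The theorem of Mather and Thurston \cite{Mat,Th,McD} says that the Euler class
\[
 B{\rm Homeo}_+(S^1)^\delta\to B\T
\]
is an integral homology equivalence. Its target is simply connected, so its homotopy fibre $B\cH$ is acyclic.

The preimage $P\subset\cH$ of the $(2,3,7)$ triangle group is finitely generated and perfect. Since ${\rm Homeo}_+(S^1)$ is simple and $z\in P$, the conjugates of $P$ generate $\cH$. Any finite number of these conjugates generate a finitely generated perfect group.
\end{proof}

\begin{lem}\label{order}
$(i)$ Let $G$ be left-orderable, let $z\in G$ be central, and let $\rho:G\to\cH$ be a homomorphism which sends $z$ to the unit translation. Then there is a cyclic structure $(G,\le,z)$ in which $\rho(g)(0)>0$ implies $g>1$.

$(ii)$ A countable cyclic structure has an embedding $\rho$ in $\cH$ such that $g>1$ if and only if $\rho(g)(0)>0$.
\end{lem}

\begin{proof}
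$(i)$ Choose a left order on the stabilizer of $0$. Declare $g>1$ if $\rho(g)(0)>0$, or if $g$ is a positive element of that stabilizer.

$(ii)$ The lexicographic product $G\times\Q$ is isomorphic to $\Q$, so $G$ acts on its completion $\R$. The element $z$ acts without fixed points, since it is cofinal. After a conjugation, $z$ is the unit translation and the point $(1,0)$ is the origin.
\end{proof}

\section{The Kan--Thurston construction with ordered groups}\label{sectkt}

In this section there is no circle action. We replace simplices by acyclic aspherical complexes, in such a way that all the groups which occur are left-orderable.

\subsection{The relatively convex subgroups}

A subgroup $C\subset G$ is \emph{relatively convex} if $G/C$ has a $G$-invariant total order. This relation is transitive, by lexicographic ordering. A group is left-orderable exactly when its trivial subgroup is relatively convex. The following lemma is due to Antol\'\i n, Dicks and \v Suni\'c \cite{ADS}; see also \cite{BG}. We recall the short proof.

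\begin{lem}\label{tree}
Let $G$ act without inversion on a tree. Suppose that each edge stabilizer is relatively convex in the stabilizers of both endpoints. Then every vertex stabilizer is relatively convex in $G$.
\end{lem}

\begin{proof}
Choose an invariant orientation of the edges. By hypothesis we can also choose, in a $G$-invariant way, a total order on the set of edges at each vertex. For a geodesic $e_1,\dots,e_k$ from $x$ to $y\neq x$, let $s(x,y)$ be the sum of the following $2k-1$ signs. Each edge gives $+1$ if it is traversed along its orientation, and $-1$ otherwise. Each interior vertex gives $+1$ if $e_i<e_{i+1}$ there, and $-1$ otherwise.

Then $s(x,y)=-s(y,x)$ is odd. For distinct vertices $x,y,v$ we have
\[
 s(x,y)+s(y,v)+s(v,x)=\pm1,
\]
because all terms cancel except those at the centre of the tripod. It follows that the relation $s(x,y)>0$ is an invariant total order on the vertices. Restrict it to an orbit.
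\end{proof}

In particular, if the edge stabilizers are trivial and the vertex stabilizers are left-orderable, then $G$ is left-orderable.

We call a map of aspherical complexes \emph{convex} if it is injective on $\pi_1$ with relatively convex image. Convex maps compose. Lemma \ref{tree} and the asphericity of graphs of spaces give the following.

\begin{lem}\label{push}
If $Y_1\leftarrow Y_0\to Y_2$ are convex, then the homotopy pushout $Y$ is aspherical and the maps $Y_i\to Y$ are convex.\qed
\end{lem}

\subsection{The functor $T$}

Let $Q$ be the presentation complex of Higman's group
\[
 H=\langle a_i,\ i\in\Z/4\mid a_{i+1}^{-1}a_ia_{i+1}=a_i^2\rangle .
\]
It is a finite $2$-complex which is aspherical and acyclic \cite{DV}. The group $H$ is nontrivial, and it is left-orderable by a theorem of Rivas and Triestino \cite{RT}.

In the next statement, simplicial complexes come with compatible orderings of the vertices of their simplices. Every simplicial complex admits such an ordering, and a barycentric subdivision $\sd B$ has a canonical one. The proof combines the reflection used in Gromov's hyperbolization \cite{DJ} with the embedding of a double used in \cite{BDH,Mau}.

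\begin{prop}\label{kt}
Fix $n\geq 0$. To each simplicial complex $B$ of dimension at most $n$ one can attach a CW complex $T(B)$ and a map $t:T(B)\to B$, naturally for order preserving embeddings, with the following properties.

$(a)$ For each subcomplex $L$ one has $t^{-1}(L)=T(L)$, and $T(L)\to L$ is acyclic.

$(b)$ Each $T(L)$ is aspherical, and $T(L)\subset T(B)$ is convex.

$(c)$ One has $\dim T(B)\le\dim B$, and $T(B)$ is finite, or countable, when $B$ is.

\noindent In particular $\pi_1T(B)$ is left-orderable.
\end{prop}

\begin{proof}
The last assertion is $(b)$ for a vertex. We construct $T=T_n$ by induction on $n$, starting from $T_0(B)=B$. Put $\Sigma=T_{n-1}(\sd\partial\Delta^n)$.

The main step is to find a finite, acyclic, aspherical complex $A_n$ of dimension at most $n$ which contains $\Sigma$ as a convex subcomplex. For $n=1$ take an interval. Let $n\ge2$. The transposition of two vertices of $\Delta^n$ acts on $\sd\partial\Delta^n$ as an order preserving reflection. Let $D$ and $C$ be the results of applying $T_{n-1}$ to a hemisphere and to the equator. Then $D$ is acyclic, $C\subset D$ is convex, $\dim C\le n-2$, and $\Sigma$ is the double of $D$ along $C$. Put
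\[
 V=D\cup_C(C\times Q),
\]
where $C$ is included in $C\times Q$ at the base point of $Q$. This inclusion is convex, and it is a homology equivalence. So $V$ is aspherical and acyclic, and $\dim V\le n$.

Choose an essential loop $a$ in $Q$. Define a map
\[
 j:\Sigma\simeq D\cup_C(C\times[0,1])\cup_CD\longrightarrow V
\]
by the identity on both copies of $D$ and by ${\rm id}\times a$ on the cylinder. We claim that $j$ is convex. Let $\hat V$ be the pullback of the universal cover of $Q$ along the projection $V\to Q$. The covering $\hat V\to V$ is convex, because $H$ is left-orderable. Up to homotopy, $\hat V$ is the union of copies $D_h$ of $D$, indexed by $h\in H$ and glued along $C$. The map $j$ lifts to an equivalence of $\Sigma$ with $D_1\cup_CD_a$. The remaining copies $D_h$ are attached to this double along $C$. Now $C$ is convex in $D$, and hence in the double by Lemma \ref{push}. A second use of that lemma shows that the double is convex in $\hat V$. This proves the claim, and we let $A_n$ be the mapping cylinder of $j$.

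Extend $\Sigma\to\partial\Delta^n$ to a map $A_n\to\Delta^n$ which sends the complement of $\Sigma$ into the interior. Let $B'$ be the $(n-1)$-skeleton of $B$. We obtain $T_n(B)$ from $T_{n-1}(\sd B')$ by attaching one copy of $A_n$ for each $n$-simplex. Property $(c)$ is clear, and $(a)$ follows by gluing.

By Lemma \ref{push}, $T(B)$ is aspherical and $T(B')\subset T(B)$ is convex. The same holds with $B$ replaced by any subcomplex. Now consider the inclusions
\[
 T(L)\subset T(L\cup B')\subset T(B).
\]
The middle term is the pushout of the convex inclusions of $T(L\cap B')$ in $T(L)$ and in $T(B')$. The last term is obtained from the middle one by attaching copies of $A_n$ along convex maps. Both inclusions are therefore convex, by Lemma \ref{push}.
\end{proof}

\section{The lifting of complexes along acyclic maps}

We need two ways of filling a complex inside an acyclic space. The first is elementary.

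\begin{lem}\label{lift}
Let $q:Y\to S$ be an acyclic map, where $S$ is a finite simplicial complex. There are a countable finite-dimensional simplicial complex $L$ and a map $L\to Y$ whose composite with $q$ is acyclic.
\end{lem}

\begin{proof}
We first show that a map from a countable finite-dimensional complex $Z$ to an acyclic complex $A$ extends over a countable, finite-dimensional, acyclic complex containing $Z$. We may assume that $Z\subset A$. Every cycle in $A$ bounds in a finite subcomplex, so $Z$ lies in a countable acyclic subcomplex $A_0$. Let $k\ge\max(2,\dim Z)$. The only nonzero reduced homology group of the skeleton $A_0^{(k)}$ is $H_k$. It is free abelian, and it is generated by the attaching maps of the $(k+1)$-cells of $A_0$. So it has a basis consisting of classes of spheres which are null-homotopic in $A$. Attaching cells along these spheres gives the required complex.

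Now make $q$ a fibration, so that $q^{-1}(\sigma)$ is acyclic for each simplex $\sigma$ of $S$. By induction on the simplices, we extend the map $L_{\partial\sigma}\to q^{-1}(\partial\sigma)$ already constructed to a map $L_\sigma\to q^{-1}(\sigma)$, with $L_\sigma$ acyclic. The union $L$ of the $L_\sigma$ maps acyclically to $S$, by gluing.
\end{proof}

The second is a form of a theorem of Hausmann and Vogel \cite{HV}. We include a proof, because the dimension matters.

\begin{lem}\label{vogel}
Let $A$ be an acyclic complex such that every finite subset of $\pi_1A$ lies in a finitely generated perfect subgroup. Let $d\ge1$. Every map to $A$ from a finite complex of dimension at most $d$ factors, up to homotopy, through a finite acyclic complex of dimension at most $d+1$.
\end{lem}

\begin{proof}
It is enough to construct a $d$-connected map $V_d\to A$, where $V_d$ has dimension at most $d+1$ and is a directed union of finite acyclic subcomplexes.

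For each finitely generated perfect subgroup of $\pi_1A$, choose generators and write each of them as a product of commutators of words in the generators. These relations define a finite acyclic $2$-complex which maps to $A$. Let $V_1$ be the wedge of all these complexes.

Suppose that $V=V_d$ has been constructed, and regard it as a subcomplex of $A$. Put $\pi=\pi_1V$ and $M=\pi_{d+1}(A,V)$. Every finite subset of $\pi$ lies in a finitely generated perfect subgroup, namely the image of $\pi_1$ of a finite acyclic subcomplex. We write $M$ multiplicatively. It is abelian if $d\ge2$. If $d=1$, conjugation by an element of $M$ is the action of its boundary in $\pi$. In both cases a $\pi$-invariant subgroup $N\subset M$ is normal. We write $[g,x]=(g\cdot x)x^{-1}$, and $[\pi,N]$ for the subgroup generated by the $[g,x]$ with $g\in\pi$ and $x\in N$. The relative Hurewicz theorem gives
\[
 M/[\pi,M]=H_{d+1}(A,V)=0 .
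\]

Let $x\in M$, and write it as a product of finitely many elements $[g_i,y_i]^{\pm1}$. Choose a perfect subgroup $P\subset\pi$ which contains the $g_i$ and has a finite generating set $S$. Let $F$ be the finite set consisting of $x$ and the $[s,y_i]$ with $s\in S$. Let $N$ be the $\pi$-invariant subgroup generated by $F$. We claim that
\begin{equation}\label{perfect}
 F\subset[\pi,N].
\end{equation}
Indeed $[gh,y]=(g\cdot[h,y])[g,y]$. So $g\mapsto[g,y_i]$ maps $P$ into $N$, and it induces a homomorphism from $P$ to the abelian group $N/[\pi,N]$. This homomorphism is trivial, since $P$ is perfect. Thus $[g,y_i]\in[\pi,N]$ for all $g\in P$, which proves \eqref{perfect}.

Attach to $V$ a $(d+1)$-cell $e_f$ representing each $f\in F$, and call the result $V'$. We again regard $V'$ as a subcomplex of $A$. By \eqref{perfect}, for each $f$ there is an element of $\pi_{d+1}(V',V)$ which dies in $M$ and whose class in $H_{d+1}(V',V)$ is $e_f$. By the exact sequence of the triple, this element is the boundary of an element of $\pi_{d+2}(A,V')$. We use the latter to attach a $(d+2)$-cell. Altogether we have added finitely many cells to $V$, without changing its homology, and we have killed $x$.

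Do this independently for every $x\in M$. The result is $V_{d+1}$. Each block of new cells is attached to a finite acyclic subcomplex of $V$, so $V_{d+1}$ is again a directed union of finite acyclic subcomplexes.
\end{proof}

\section{Realization of the circle actions}\label{sectreal}

In this section we state and prove the main results. In \S\ref{sectpoints} we relate them to the points of $\hat\Delta$.

\subsection{The homotopy types of cyclic structures}

\begin{thm}\label{main}
Let $X$ be a connected $\T$-CW complex. There are a cyclic structure $p$ and a $\T$-acyclic map $f:|X_p|\to X$. If $X$ is countable, then $p$ can be chosen countable.

Suppose in addition that we are given finitely many countable cyclic structures $p_i$ and equivariant maps $f_i:|X_{p_i}|\to X$. Then $p$ can be chosen with embeddings $p_i\subset p$ such that $f$ restricts to $f_i$ up to equivariant homotopy.
\end{thm}

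A \emph{finite Seifert complex} is a compact Hausdorff $\T$-space $X$ with the following structure. The orbit space $B=X/\T$ is a finite simplicial complex. For each simplex $\sigma$ of $B$ there are an integer $m\geq1$ and an equivariant map
\[
 \chi_\sigma:\T/C_m\times\sigma\to X
\]
over $\sigma$, which is bijective over the interior of $\sigma$. Principal circle bundles over finite simplicial complexes are examples. By Illman's equivariant triangulation theorem \cite{Il}, so are all compact smooth $\T$-manifolds without fixed points.

\begin{thm}\label{finite}
Let $X$ be a connected finite Seifert complex of dimension $n$. There are a cyclic structure $p=(G,\le,z)$ and a $\T$-acyclic map $|X_p|\to X$ such that $G$ has a finite classifying space of dimension at most $n$.
\end{thm}

The bound on the dimension is optimal when $X$ is a closed orientable manifold, since then $H_n(G;\Z)\ne0$. By \eqref{fixed}, in both theorems the conjugacy classes of $m$-th roots of $z$ correspond to the components of $X^{C_m}$. The classifying space of each centralizer maps acyclically to its component. We record three consequences before giving the proofs.

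Call an equivariant map a \emph{homology equivalence} if it is an integral homology isomorphism on every $C_m$-fixed set.

\begin{cor}\label{class}
The assignment $p\mapsto|X_p|$ is a bijection between the following two sets:
\begin{itemize}
\item countable cyclic structures, modulo the equivalence relation generated by the embeddings which are homology equivalences;
\item countable connected $\T$-CW complexes, modulo the equivalence relation generated by the homology equivalences.
\end{itemize}
\end{cor}

\begin{proof}
Surjectivity is the first part of Theorem \ref{main}. Suppose that $|X_{p_1}|$ and $|X_{p_2}|$ are joined by a chain of homology equivalences. Taking homotopy pushouts, we get homology equivalences $f_1,f_2$ from these two spaces to a common countable complex $X$. The second part of the theorem gives embeddings $p_i\subset p$. They are homology equivalences, because $f$ and the $f_i$ are.
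\end{proof}

\begin{cor}\label{hc}
Let $X$ be a connected cyclic set. There is a left-ordered group $G$ such that, for every commutative ring $k$, the cyclic homology $HC_*(k[X])$ is a direct summand of $HC_*(kG)$, compatibly with the periodicity operator. It is the summand attached to a central element.
\end{cor}

\begin{proof}
The cyclic homology of a cyclic set is the $\T$-equivariant homology of its realization \cite[\S7.2]{Lo}. The cyclic module $k[N_z]$ is a summand of the cyclic module of $kG$. Apply Theorem \ref{main} to $|X|$, and use Proposition \ref{asph}.
\end{proof}

\begin{cor}\label{flat}
$(i)$ Every connected CW complex $B$ receives an acyclic map from $B\Gamma$, for some left-orderable group $\Gamma$.

$(ii)$ Let $B$ be a finite connected simplicial complex, and let $u\in H^2(B;\Z)$. There are a finite aspherical complex $K$ with $\dim K\le\dim B$, an acyclic map $K\to B$, and a faithful action of $\pi_1K$ on the circle whose Euler class is the pullback of $u$.
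\end{cor}

\begin{proof}
$(i)$ Apply Theorem \ref{main} to $\T\times B$. The projection to $\T$ gives a homomorphism $G\to\Z$ with $z\mapsto1$, so $G=\langle z\rangle\times\Gamma$. Pass to homotopy orbits.

$(ii)$ Apply Theorem \ref{finite} to the circle bundle with class $u$. Its proof realizes $BG$ as the pullback of this bundle to a finite aspherical complex $K$ with $\dim K\le\dim B$. Then $\pi_1K=G/\langle z\rangle$, and this group acts faithfully on the circle by Lemma \ref{order}$(ii)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Embed each $p_i$ in $\cH$ by a homomorphism $\rho_i$ as in Lemma \ref{order}$(ii)$. This gives maps $|X_{p_i}|\to U$ which respect the unique vertices. We use these vertices as base points. By Lemma \ref{univ}, every reduced cycle in a fixed set $U^{C_m}$ bounds in a finite subcomplex of $U^{C_m}$. So the images of the $|X_{p_i}|$ and the base point lie in a countable $\T$-subcomplex $U_0$ all of whose $C_m$-fixed sets are acyclic.

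The projection $X\times U_0\to X$ is $\T$-acyclic. We may therefore replace $X$ by $X\times U_0$. From now on $X$ has finite isotropy and is equipped with an equivariant map to $U$. Using mapping cylinders, we also assume that $X_0=\coprod_i|X_{p_i}|$ is a subcomplex of $X$. It may be empty.

Attach the remaining cells of $X$ one at a time, in a well-ordered sequence of subcomplexes $X_\alpha$. We construct an increasing sequence of $\T$-CW complexes $Y_\alpha$, with $Y_0=X_0$, and compatible equivariant maps $Y_\alpha\to X_\alpha$ such that:
\begin{enumerate}
\item the map $Y_\alpha\to X_\alpha$ is $\T$-acyclic;
\item the space $Y_\alpha$ is $\T$-aspherical, and $Y_\beta\subset Y_\alpha$ is injective on $\pi_1$ for $\beta<\alpha$;
\item the fundamental groups of $Y_\alpha$ are left-orderable.
\end{enumerate}
These properties hold for $\alpha=0$, by Proposition \ref{asph}. They pass to unions at limit ordinals, because a directed union of left-orderable groups is left-orderable.

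Suppose that $X_{\alpha+1}$ is obtained by attaching a cell $\T/C_m\times D^j$ along $\varphi:S^{j-1}\to X_\alpha^{C_m}$. The homotopy pullback of $Y_\alpha^{C_m}\to X_\alpha^{C_m}$ along $\varphi$ is an acyclic map. Apply Lemma \ref{lift} to it, and let $L$ be the resulting simplicial complex. Apply Proposition \ref{kt} to the cone on $L$, and put
\[
 Z=T(L)\ \subset\ W=T({\rm Cone}\,L).
\]
Then $W$ is aspherical and acyclic, the group $A=\pi_1W$ is left-orderable, and $Z\subset W$ is injective on $\pi_1$. We have an acyclic map $Z\to S^{j-1}$, and a map $\psi:Z\to Y_\alpha^{C_m}$ which lies over $\varphi$ up to homotopy. We let $Y_{\alpha+1}$ be the homotopy pushout of
\begin{equation}\label{step}
 Y_\alpha\times W\ \longleftarrow\ \T/C_m\times Z\ \longrightarrow\ \T/C_m\times W ,
\end{equation}
where the left map is $(s,y)\mapsto(s\cdot\psi(y),y)$. It contains $Y_\alpha$ as the product with a vertex of $W$.

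Extend $Z\to S^{j-1}$ to a map $W\to D^j$. The diagram \eqref{step} maps, up to a chosen homotopy, to
\[
 X_\alpha\ \longleftarrow\ \T/C_m\times S^{j-1}\ \longrightarrow\ \T/C_m\times D^j
\]
by three $\T$-acyclic maps. Gluing on each fixed set gives (1).

The fundamental group of a component of the middle term of \eqref{step} has the form $\langle w\rangle\times C$. Here $w$ is an $m$-th root of $z$, and $C$ is a subgroup of $A$. The left map sends $(w^i,c)$ to $(w^i\psi_*(c),c)$. It is injective, because $w$ has infinite order in $\pi_1Y_\alpha$. The right map is also injective on $\pi_1$. Lemma \ref{glue} gives (2).

Let $G$ be the fundamental group of a component of $Y_{\alpha+1}$. The map to $U$ and the projection to $W$ define a homomorphism
\[
 \theta:G\to\cH\times A .
\]
It is injective on every edge group $\langle w\rangle\times C$. Indeed, if $\theta(w^i,c)=1$ then $c=1$, and then $i=0$ because $w$ maps to a root of the unit translation. So $\ker\theta$ acts on the Bass--Serre tree with trivial edge stabilizers. Its vertex stabilizers are subgroups of left-orderable groups of the form $\pi_1Y_\alpha\times A$ or $\Z\times A$. By Lemma \ref{tree}, $\ker\theta$ is left-orderable. The group $\cH\times A$ is left-orderable as well, and hence so is $G$. This gives (3).

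Let $Y$ be the union of the $Y_\alpha$. It is connected and $\T$-aspherical, and $Y\to X$ is $\T$-acyclic. If $X$ is countable, so is $Y$. The group $G=\pi_1Y$ is left-orderable, and the map to $U$ gives a homomorphism $\rho:G\to\cH$ which respects $z$. Lemma \ref{order}$(i)$ provides a cyclic structure $p$ on $(G,z)$. By Proposition \ref{asph} and Lemma \ref{maps}, $Y$ is equivariantly homotopy equivalent to $|X_p|$.

It remains to check that the $p_i$ embed in $p$. Base $Y$ at the vertex of $|X_{p_1}|$. The map $G\to\pi_1U_0$ is onto. So we can join the base point to the vertex of each $|X_{p_i}|$ by a path whose image in $U_0$ is a null-homotopic loop. With these paths, the group $G_i$ of $p_i$ becomes a subgroup of $G$ on which $\rho$ equals $\rho_i$. If $g>1$ in $G_i$, then $\rho(g)(0)>0$, so $g>1$ in $G$. The induced map $|X_{p_i}|\to|X_p|$ corresponds to the inclusion $|X_{p_i}|\subset Y$, by the uniqueness in Lemma \ref{maps}.\qed

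\subsection{Proof of Theorem \ref{finite}}

The products in \eqref{step} raise the dimension. Here we avoid them by working over the orbit space $B$, which has dimension $n-1$.

Let $h:B'\to B$ be a map from a finite complex, such that the preimages of subcomplexes are subcomplexes. Write $h^*X$ for the pullback of $X$, and $(h^*X)_L$ for its part over a subcomplex $L\subset B$. If $L$ contains $\partial\sigma$ but not $\sigma$, the map $\chi_\sigma$ gives
\begin{equation}\label{cells}
 (h^*X)_{L\cup\sigma}=(h^*X)_L\ \cup_{\T/C_m\times h^{-1}(\partial\sigma)}\ \big(\T/C_m\times h^{-1}(\sigma)\big).
\end{equation}
Suppose that $h^{-1}(\sigma)$ is acyclic for every $\sigma$. By gluing, $h$ is then acyclic over each subcomplex, and $h^*X\to X$ is $\T$-acyclic.

We first construct such a map $h$ together with an equivariant map $h^*X\to U$. We shall have $B'$ simplicial and $\dim h^{-1}(\sigma)\le\dim\sigma$ for all $\sigma$. We argue by induction on the simplices, in order of dimension.

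Let $\sigma$ have dimension $j$. Restricting the map already constructed to the boundary in \eqref{cells} gives a map $h^{-1}(\partial\sigma)\to U^{C_m}$. If $j\le1$, it extends over $\sigma$, since $U^{C_m}$ is nonempty and connected. If $j\ge2$, Lemmas \ref{univ} and \ref{vogel} show that it extends over a finite acyclic complex of dimension at most $j$ containing $h^{-1}(\partial\sigma)$. After subdividing, we may take this complex to be simplicial. We declare it to be $h^{-1}(\sigma)$, and we map the complement of $h^{-1}(\partial\sigma)$ into the interior of $\sigma$. By \eqref{cells}, the map to $U$ extends equivariantly.

The space $X'=h^*X$ is a finite Seifert complex over $B'$, with characteristic maps obtained by restriction from the $\chi_\sigma$. Let $t:T(B')\to B'$ be given by Proposition \ref{kt}, and put $Y=t^*X'$. The maps $Y\to X'\to X$ are $\T$-acyclic. The space $Y$ has the homotopy type of a finite complex of dimension at most $n$.

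We prove two statements by induction on the subcomplexes $L\subset B'$, adding the simplices in order of dimension:
\begin{enumerate}
\item[(a)] the part $Y_L$ of $Y$ over $L$ is $\T$-aspherical;
\item[(b)] the homomorphism $\theta_L:\pi_1Y_L\to\cH\times\pi_1T(L)$ has free kernel.
\end{enumerate}
By \eqref{cells}, the space $Y_{L\cup\tau}$ is obtained from $Y_L$ by attaching $\T/C_m\times T(\tau)$ along $\T/C_m\times T(\partial\tau)$. An edge group has the form $\langle w\rangle\times C$, where $C$ is a fundamental group of $T(\partial\tau)$. The group $C$ injects in $\pi_1T(L)$, and $w$ maps to an element of infinite order in $\cH$. So $\theta_L$ is injective on the edge group. In particular the attaching map is injective on $\pi_1$, and Lemma \ref{glue} gives (a).

The groups $\pi_1T(L)$ and $\pi_1T(\tau)$ inject in $\pi_1T(L\cup\tau)$. Therefore $\ker\theta_{L\cup\tau}$ meets the edge groups and the vertex group $\langle w\rangle\times\pi_1T(\tau)$ trivially. It meets the other vertex groups in the free groups $\ker\theta_L$. So it is a free product of free groups, which proves (b).

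Thus $G=\pi_1Y$ is an extension of a subgroup of the left-orderable group $\cH\times\pi_1T(B')$ by a free group. Hence $G$ is left-orderable. Lemma \ref{order}$(i)$ gives a cyclic structure $p$ on $(G,z)$, and $Y\simeq|X_p|$ by Lemma \ref{maps}.\qed

\subsection{Relation with the points of the topos of simplicial sets}\label{sectpoints}

Let $I$ be an interval. Let $\tilde I$ be the ordered set obtained by concatenating copies of $I$ indexed by $\Z$, with consecutive endpoints identified. A cyclic structure on the point of $I$ is a group law on $\tilde I$. So if one exists, then $\tilde I$ is homogeneous, meaning that its automorphism group is transitive \cite[Corollary 5.2]{CC}. For $I=[0,1]$, H\"older's theorem allows only the group $\R$. Countable points behave very differently.

Recall that an order is \emph{scattered} if it contains no copy of $\Q$. For a countable ordinal $\alpha$, let $\Z^\alpha$ be the direct sum of $\alpha$ copies of $\Z$, ordered by the last nonzero coordinate. It is scattered. A theorem of Morel \cite{Mo} (see also \cite[Chapter 8]{Ro}) states that every countable homogeneous order is isomorphic to some $\Z^\alpha$, or to some lexicographic product $\Q\times\Z^\alpha$.

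\begin{thm}\label{points}
For a countable interval $I$, the following are equivalent.

$(i)$ The point of $I$ has a cyclic structure whose Euler class has infinite order.

$(ii)$ The order $\tilde I$ is homogeneous and is not scattered.

$(iii)$ For every countable connected $\T$-CW complex $X$, there are a cyclic structure $p$ on the point of $I$ and a $\T$-acyclic map $|X_p|\to X$.
\end{thm}

\begin{proof}
$(iii)\Rightarrow(i)$. Take for $X$ a point. Then the Euler class generates $H^2(G/\langle z\rangle;\Z)\cong H^2(B\T;\Z)=\Z$.

$(i)\Rightarrow(ii)$. Suppose that $G$ is scattered. The convex subgroups of $G$ form a chain. Let $C$ be the union of those which do not contain $z$. The order $G/C$ is infinite and scattered, so it has two adjacent elements. The cosets at finite distance from $C$ make up a convex subgroup which is strictly larger than $C$. This subgroup contains $z$, so it is all of $G$. Thus $G/C\cong\Z$ as an ordered set, and $G$ acts on it by translations. We obtain a homomorphism $G\to\Z$ which is nonzero on $z$. Hence the Euler class has finite order.

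$(ii)\Rightarrow(iii)$. By Morel's theorem, $\tilde I\cong\Q\times\Z^\alpha$. The blocks $\{q\}\times\Z^\alpha$ are the maximal scattered convex subsets, so the shift of $\tilde I$ permutes them. The orbits of the shift are cofinal, so the two endpoints of $I$ lie in different blocks. All closed intervals of $\Q\times\Z^\alpha$ whose endpoints lie in different blocks are isomorphic. It is therefore enough to realize $X$ by a cyclic structure whose group has order type $\Q\times\Z^\alpha$.

Let $p=(G,\le,z)$ be a countable cyclic structure given by Theorem \ref{main}. By Proposition \ref{kt} with $n=2$, the group $J=\pi_1T(\Delta^2)$ is countable, acyclic and left-orderable. It contains $\Z=\pi_1T(\partial\Delta^2)$ as a relatively convex subgroup. Using restricted direct products, put
\[
 G'=G\times J^{(\alpha)}\times J^{(\N)},
\]
and let $C=\Z^\alpha\subset J^{(\alpha)}$. Order the set
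\[
 G'/C=G\times(J/\Z)^{(\alpha)}\times J^{(\N)}
\]
lexicographically, with $G$ as the dominant factor. In the second factor we compare the last coordinate at which two elements differ, and in the third factor the first such coordinate. This order is $G'$-invariant. It is countable, dense and without endpoints, so it is isomorphic to $\Q$.

Refining it by the order of $C$ gives a left order on $G'$ of type $\Q\times\Z^\alpha$. The element $(z,1,1)$ is central and cofinal, so we have a cyclic structure $p'$. By Lemma \ref{maps},
\[
 |X_{p'}|\simeq|X_p|\times B\big(J^{(\alpha)}\times J^{(\N)}\big).
\]
The second factor is acyclic, by the K\"unneth formula. Hence the composite $|X_{p'}|\to|X_p|\to X$ is $\T$-acyclic.
\end{proof}

The interval $\Q\cap[0,1]$ satisfies $(ii)$. This completes the proof of the theorem stated in the introduction.

\end{document}
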